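\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sh}{\widehat{s}}
\newcommand{\mh}{\widehat{m}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\Rs}{R^{\star}}
\newcommand{\ms}{m^{\star}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}[1]{\textbf{(#1)}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\card}{Card}

\title{The Slope Heuristics for General Linear Models\\ in Random-Design Regression}
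\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The slope heuristics calibrates a penalty by locating the smallest amount of penalization that prevents overfitting, and doubling it. Arlot and Massart (2009) justified this rule for regressograms in heteroscedastic regression with a random design, and conjectured that it holds for general models. Later proofs in this framework require localized bases.

We determine what becomes of the conjecture for arbitrary finite-dimensional vector spaces. The minimal penalty and the dimension jump exist without any assumption on the structure of the models. Twice the minimal penalty is asymptotically optimal under two conditions, one on the leverage of the models and one on the peaks of their approximation errors. For polynomial collections, both conditions are sharp. Without the second one the conjecture is false: a factor $\ln n$ can be lost although all the other assumptions of Arlot and Massart hold. Under these assumptions alone, the sharp oracle inequality in expectation nevertheless holds once the final estimator is truncated. Applications include trigonometric polynomials with an unknown design density, and sub-Gaussian covariates with an oracle of any dimension $o(n)$.
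\end{abstract}

\section{Introduction}

A penalized least-squares procedure compares models through their empirical risks, each increased by a term that accounts for overfitting. The prototypes are AIC (Akaike, 1973) and $C_p$ (Mallows, 1973). Such a procedure is called \emph{efficient} when the ratio between its loss and the loss of the best candidate tends to one. For the loss measured at the design points, efficiency of $C_p$ goes back to Shibata (1981) and Li (1987), and to Andrews (1991) for heteroscedastic noise. For the prediction of a new observation, see Baraud (2002) for oracle inequalities up to a constant, and Hansen (2014) for the optimality of cross-validation among series estimators.

An efficient penalty involves the noise level, which is rarely known. Birg\'e and Massart (2007) found a way around this difficulty for Gaussian homoscedastic data. Below a \emph{minimal penalty} the selected dimension is very large, and above it the dimension drops, so that the minimal penalty can be read on the data. The efficient penalty is twice as large. These two facts form the \emph{slope heuristics}.

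\medskip

Arlot and Massart (2009, Theorems 2 and 3) proved both facts for heteroscedastic regression with a random design, when the models consist of piecewise constant functions. They conjectured that this restriction is not needed. Their results were extended to piecewise polynomials by Saumard (2012, 2013), and to models with a \emph{strongly localized basis}, such as compactly supported wavelets, by Navarro and Saumard (2017). To our knowledge, the latter is the most general result in this framework. It concerns bounded data, uniformly bounded projections of the regression function, and dimensions at most of order $n/(\ln n)^2$. For the Fourier basis and a uniform design, Saumard (2018) obtained the concentration of the excess loss on one model up to dimension $\sqrt n/\ln n$. Other frameworks are treated by Arlot and Bach (2009) and Lerasle (2012), and surveyed by Arlot (2019).

\medskip

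This article considers arbitrary finite-dimensional vector spaces, and noise with finitely many moments. The answer to the conjecture has four parts.

First, the minimal penalty exists for arbitrary linear models and designs (Theorem~\ref{th.min}). The Gram matrices may be ill-conditioned, and dimensions up to $n$ are allowed.

Second, twice the minimal penalty is efficient under two conditions, which bear only on the models whose variance is at most a constant times the oracle risk (Theorem~\ref{th.opt}). For polynomial collections it suffices that the leverage function be at most a small multiple of $n/\ln n$, and that the squared sup-norm of the approximation error be negligible with respect to $n/\ln n$ times the risk (Corollary~\ref{cor.poly}). Neither condition refers to a basis.

Third, these two thresholds cannot be improved, except for the constant in the first one (Theorem~\ref{th.cex}). In particular, the oracle inequality of Arlot and Massart \emph{fails} for general linear models, by a factor $\ln n$. On a closely related collection, every selection rule loses this factor.

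Fourth, if the selected estimator is truncated to the range of the data, then their oracle inequality in expectation holds for all linear models, with no additional assumption (Theorem~\ref{th.trunc}).

\medskip

Saumard's approach compares the true and empirical excess losses through the consistency of the estimators in sup-norm, which is where localization is used. We use the spectrum of the Gram matrix instead. This point of view, the threshold $n/\ln n$ for its stability, and truncation are familiar from risk bounds for a single model (Gy\"orfi et al., 2002; Cohen et al., 2013; Hsu et al., 2014). Conditionally on the design, we argue as Li (1987) and Arlot and Bach (2009). The main additional tools are two concentration results. One shows that the relevant functionals of the design fluctuate at the scale of the square root of the dimension, whatever the model (Lemma~\ref{le.design}). The other shows that the estimator fits only a negligible part of the approximation error (Proposition~\ref{pr.bias}).

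Section~\ref{sec.frame} sets the notation and Section~\ref{sec.algo} recalls the calibration algorithm. Section~\ref{sec.res} contains the results, which are proved in Appendix~\ref{sec.proofs}.

\section{Framework}\label{sec.frame}

\subsection{Least-squares regression}

Let $(X_i,Y_i)_{1\le i\le n}$, $n\ge2$, be independent copies of a pair $(X,Y)\sim P$ with $\E Y^2<\infty$, and let $P_n$ be their empirical measure. Write
\[
s(x)=\E[Y\mid X=x],\qquad \eps_i=Y_i-s(X_i),\qquad \sigma^2(x)=\operatorname{var}(Y\mid X=x).
\]
For a function $t$ of $x$, let $\|t\|^2=Pt^2$ and $\gamma(t)(x,y)=(t(x)-y)^2$. The excess loss is $\ell(s,t)=\|t-s\|^2$.

The models $(S_m)_{m\in\M_n}$ form a finite family of vector subspaces of $L^2(P)$, made of functions of $x$, with dimensions $1\le D_m<\infty$. Let $s_m$ be the orthogonal projection of $s$ onto $S_m$, and let $\sh_m$ minimize $P_n\gamma$ over $S_m$. We call $m$ \emph{admissible} when this minimizer is unique. Following Arlot and Massart (2009), the other models are discarded, and their loss is set to $+\infty$. Given a penalty, possibly random, $\mh$ denotes any minimizer over admissible models of
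\[
\crit(m)=P_n\gamma(\sh_m)+\pen(m).
\]

\subsection{Linear models}

Let $\varphi_m$ be the column vector formed by an orthonormal basis of $S_m$. The Gram matrix, the leverage function and its essential supremum are
\[
G_m=P_n(\varphi_m\varphi_m^\top),\qquad q_m(x)=|\varphi_m(x)|^2,\qquad Q_m=\|q_m\|_\infty .
\]
Thus $m$ is admissible if and only if $G_m$ is invertible. The function $q_m$ does not depend on the basis, $Pq_m=D_m$, and $|t(x)|^2\le q_m(x)\|t\|^2$ for $t\in S_m$. For a regressogram, $1/Q_m$ is the smallest probability of a cell.

The approximation error, the bias, the first-order variance and the first-order risk are
\[
b_m=s-s_m,\qquad B_m=Pb_m^2,\qquad V_m=\frac{P(\sigma^2q_m)}{n},\qquad R_m=B_m+V_m .
\]
We set $\Rs=\min_mR_m=R_{\ms}$. Finally, $H_m$ is the orthogonal projector of $\R^n$ onto $\{(t(X_i))_{i\le n}:t\in S_m\}$, and
\[
T_m=\sum_{i=1}^n\sigma^2(X_i)\,(H_m)_{ii}.
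\]

\subsection{The slope heuristics}

Consider the true and empirical excess losses within $S_m$,
\[
p_1(m)=\|\sh_m-s_m\|^2,\qquad p_2(m)=P_n\big(\gamma(s_m)-\gamma(\sh_m)\big).
\]
The second one is defined for every $m$, because the fitted values are unique. We have $\ell(s,\sh_m)=B_m+p_1(m)$, whereas
\[
\crit'(m):=\crit(m)-P_n\gamma(s)=P_nb_m^2+\frac2n\sum_{i=1}^n\eps_ib_m(X_i)-p_2(m)+\pen(m).
\]
A penalty below $p_2$ therefore rewards complexity. The penalty $2p_2$ makes $\crit'$ mimic the loss, provided that
\[
p_1(m)\approx p_2(m)\qquad\text{and}\qquad P_nb_m^2\approx B_m .
\]
The first approximation is usually regarded as the crux. The second one is harmless for regressograms, for which $\|b_m\|_\infty\le2\|s\|_\infty$. For a general linear model we only have
\begin{equation}\label{eq.trivial}
\|b_m\|_\infty\le(1+\sqrt{Q_m})\,\|s\|_\infty ,
\end{equation}
and it is the second approximation that will fail.

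\section{A data-driven calibration algorithm}\label{sec.algo}

\subsection{The general algorithm}

We study the threshold version of the algorithm of Birg\'e and Massart (2007) and Arlot and Massart (2009). Its inputs are a penalty shape $g:\M_n\to\R_+$ and a dimension threshold $d$.

\begin{algo}\label{algo}
For $K>0$, let $\mh(K)$ be the model selected with the penalty $Kg$. Compute
\[
\widehat K=\inf\{K>0: D_{\mh(K)}\le d\},
\]
and return $\mh(2\widehat K)$.
\end{algo}

The output does not change when $g$ is multiplied by a positive constant.

\subsection{Penalty shape}

There are two natural candidates for the minimal penalty, $\E[p_2(m)]$ and $T_m/n$. Our results apply to both, and to anything in between. Define
\[
\pen_-(m)=\min\Big\{\E[p_2(m)],\frac{T_m}{n}\Big\},\qquad
\pen_+(m)=\max\Big\{\E[p_2(m)],\frac{T_m}{n}\Big\}.
\]
The first candidate is the one of Arlot and Massart. The second has the advantage of not involving the law of $X$. For homoscedastic noise and admissible $m$, it equals $\sigma^2D_m/n$, so that Algorithm~\ref{algo} can be run with $g(m)=D_m$. In general, it suffices to know $\sigma$ up to a factor. If $\sigma^2$ is replaced by an estimate with uniform relative error $\eta$, then every $T_m$ changes by a factor between $1-\eta$ and $1+\eta$, which the results below allow.

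\section{Theoretical results}\label{sec.res}

\subsection{Main assumptions}

The following two assumptions are in force throughout.
\begin{itemize}
\item[\hyp{An}] Noise level: $0<\smin\le\sigma(X)\le\smax$ a.s.
\item[\hyp{Am}] Moments: $\E[|Y-s(X)|^{2p}\mid X]\le\tau^{2p}$ a.s., for some $p\ge2$ and $\tau\ge\smax$.
\end{itemize}
The letter $L$ denotes constants that depend only on $p$, $\tau$, $\smin$, and on the parameter $\delta$ when it appears. They depend neither on $n$ nor on the models.

For comparison, here are the other assumptions under which Arlot and Massart prove their oracle inequality. \emph{They are used only where we say so.}
\begin{itemize}
\item[\hyp{Ab}] $|Y|\le A$ a.s.
\item[\hyp{P1}] $\card(\M_n)\le c_{\M}n^\alpha$.
\item[\hyp{P2}] Some model has its dimension in $[\sqrt n,c_{\rm rich}\sqrt n]$.
\item[\hyp{Ap}] $C_-D_m^{-\beta_-}\le B_m\le C_+D_m^{-\beta_+}$ for all $m$, with positive constants.
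\item[\hyp{Ar}] $Q_m\le\kappa D_m$ for all $m$.
\end{itemize}
For regressograms, \hyp{Ar} is exactly their lower-regularity condition on the partitions. Since $\smin^2D_m\le nV_m\le\smax^2D_m$, assumptions \hyp{P2} and \hyp{Ap} imply, for some $\beta>0$ and all large $n$,
\begin{itemize}
\item[\hyp{Ao}] $n^{\beta-1}\le\Rs\le n^{-\beta}$.
\end{itemize}

\subsection{Minimal penalties}

A dimension jump can only be seen if the collection contains a large model and a smaller one, both with a small bias. Nothing else is required from the models.

\begin{theorem}\label{th.min}
Let $\eta\in(0,1)$, $d\ge1$, and let $m_1\in\M_n$ satisfy $\smin^2D_{m_1}\ge2\smax^2d$. There are a constant $L$ and an event of probability at least
\[
1-L\eta^{-p}\sum_{m\in\M_n}(D_m+d)^{-p/2}
\]
on which the following holds, provided that $m_1$ is admissible and $n(P+P_n)b_{m_1}^2\le\eta D_{m_1}$.
\begin{enumerate}
\item[(i)] For every $K\in[0,1-L\eta]$ and every penalty with $0\le\pen\le K\pen_+$,
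\[
D_{\mh}\ge\frac{(1-K)D_{m_1}}{L}\qquad\text{and}\qquad\ell(s,\sh_{\mh})\ge\frac{(1-K)D_{m_1}}{Ln}.
\]
\item[(ii)] Suppose also that $L\eta\le1$, and that some admissible $m_0$ satisfies $D_{m_0}+n(P+P_n)b_{m_0}^2\le\eta d$. For every shape with $(1-\eta)\pen_-\le g\le(1+\eta)\pen_+$,
\[
D_{\mh(K)}>d\quad\text{if }K<1-L\eta,\qquad D_{\mh(K)}\le d\quad\text{if }K>1+L\eta .
\]
In particular, $|\widehat K-1|\le L\eta$.
\end{enumerate}
\end{theorem}

By Markov's inequality, the condition on $b_{m_1}$ fails with probability at most $2nB_{m_1}/(\eta D_{m_1})$, and similarly for $m_0$. When $b_{m_1}$ is bounded, Bernstein's inequality gives much smaller probabilities.

In the setting of Arlot and Massart, take $D_{m_1}$ and $d$ of order $n/\ln n$ and $p$ large. Then (i) gives $D_{\mh}\gtrsim n/\ln n$ and a loss at least of order $1/\ln n$, with probability $1-O(n^{-2})$. Moreover, $\eta$ can be a negative power of $n$ in (ii), so the jump is located to polynomial accuracy. Note that (i) concerns the out-of-sample loss, although nothing is assumed about the Gram matrix of the selected model.

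\subsection{Optimal penalties}

We now consider penalties such that, for some $\delta\in[0,1)$ and all admissible $m$,
\begin{equation}\label{eq.pen}
(2-\delta)\pen_-(m)\le\pen(m)\le(2+\delta)\pen_+(m).
\end{equation}
Three numbers describe how well a model can be handled with $n$ observations:
\begin{align*}
\rho_m&=\frac1{R_m}\,P\Big[\Big(b_m^2+\frac{\sigma^2q_m}{n}\Big)\min\Big\{1,\frac{q_m}{n}\Big\}\Big],\\
\pi_m&=\Prob\Big(\lambda_{\min}\Big(\frac1n\sum_{i=1}^{n-1}\varphi_m(X_i)\varphi_m(X_i)^\top\Big)<\frac14\Big),\\
\omega_m&=\inf\big\{\omega>0:\ P\big[b_m^2e^{b_m^2/\omega}\big]\le eR_m\big\}.
\end{align*}
The first is the leverage, averaged according to where the risk is located. The second is the probability that the Gram matrix is unstable. The third is the squared height of the peaks of the approximation error. We always have
\begin{equation}\label{eq.supbounds}
\rho_m\le\frac{Q_m}{n},\qquad \pi_m\le D_m\exp\Big(-\frac{n-1}{8Q_m}\Big),\qquad\omega_m\le\|b_m\|_\infty^2 ,
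\end{equation}
the middle bound being the matrix Chernoff inequality recalled in Section~\ref{sec.conv}.

\begin{theorem}\label{th.opt}
Let $\delta\in[0,1)$ and $\eta\in(0,1)$. Let $\M^\circ\subset\M_n$ contain every $m$ such that $\smin^2D_m\le10\,n\Rs/(1-\delta)$, and set
\[
\Delta=\eta+\max_{m\in\M^\circ}\big(\sqrt{\rho_m}+\pi_m\big).
\]
There is a constant $L$ such that, if $L\Delta\le1$, the following holds with probability at least
\[
1-L\sum_{m\in\M^\circ}\Big[\pi_m+\exp\Big(-\frac{\eta^2nR_m}{L\omega_m}\Big)+(\eta^2nR_m)^{-p/2}\Big]-L\sum_{m\notin\M^\circ}(\eta^2D_m)^{-p/2}.
\]
For every penalty satisfying \eqref{eq.pen}, we have $D_{\mh}\le Ln\Rs$ and
\begin{equation}\label{eq.oracle}
\ell(s,\sh_{\mh})\le\Big(\frac{1+\delta}{1-\delta}+L\Delta\Big)\inf_{m\in\M_n}\ell(s,\sh_m).
\end{equation}
Moreover, $|\inf_m\ell(s,\sh_m)-\Rs|\le L\Delta\Rs$.
\end{theorem}

The models outside $\M^\circ$ are arbitrary, yet they take part in the selection and in the infimum. The smallness of $\sum_m(nR_m)^{-p/2}$ is the condition of Li (1987), and it replaces \hyp{P1} and the lower bound in \hyp{Ap}. For nested models and $p>2$, it only asks that $n\Rs\to\infty$.

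For polynomial collections, the theorem takes a simpler form.

\begin{corollary}\label{cor.poly}
Assume \hyp{P1}, \hyp{Am} for every $p$, and $n\Rs\ge n^\beta$ for some $\beta>0$. Let $u_n\to0$. Suppose that every model with $\smin^2D_m\le10\,n\Rs/(1-\delta)$ satisfies
\[
\hyp{Al}\quad Q_m\le\frac{n-1}{8(\alpha+3)\ln n},\qquad\qquad
\hyp{As}\quad\|s-s_m\|_\infty^2\le u_n\frac{nR_m}{\ln n}.
\]
Then, with probability $1-O(n^{-2})$, inequality \eqref{eq.oracle} holds for every penalty satisfying \eqref{eq.pen}, with
\[
\Delta=O\Big(n^{-\beta/4}+\sqrt{u_n}+\max_m\sqrt{Q_m/n}\Big)=o(1),
\]
where the maximum is over the same models.
\end{corollary}

Under \hyp{Ar} and \hyp{Ao}, conditions \hyp{Al} and \hyp{As} hold with polynomial room as soon as the $b_m$ are uniformly bounded. A localized basis implies \hyp{Ar}. Hence the corollary contains the pathwise oracle inequality of Arlot and Massart, and gives the same conclusion under \hyp{Ap} for the models of Saumard (2013) and Navarro and Saumard (2017). It also allows $\|b_m\|_\infty$ to grow almost like $\sqrt{D_m}$, which by \eqref{eq.trivial} is its largest possible order under \hyp{Ab} and \hyp{Ar}.

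\subsection{Counterexamples}

The remaining gap in the size of $\|b_m\|_\infty$ cannot be closed. In (a) and (c) below, the conclusion holds simultaneously for all penalties satisfying \eqref{eq.pen} with $\delta=1/2$. These include $2\E[p_2(m)]$ and Mallows' penalty $2\sigma^2D_m/n$.

\begin{theorem}\label{th.cex}
There are a distribution $P$, with $|Y|\le2$ and $\sigma\equiv1$, and a constant $c>0$ with the following properties.
\begin{enumerate}
\item[(a)] There are collections $\M_n$, containing a model of each dimension $1,\dots,n$ and satisfying \hyp{P1}, \hyp{P2}, \hyp{Ap} and \hyp{Ar}, such that with probability tending to one,
\begin{equation}\label{eq.fail}
\ell(s,\sh_{\mh})\ge c\ln(n)\,\max\Big\{\Rs,\inf_{m\in\M_n}\ell(s,\sh_m)\Big\}.
\end{equation}
They satisfy all the assumptions of Corollary~\ref{cor.poly}, except that $u_n$ is a constant.
\item[(b)] There are collections $\M_n$ and distributions $(P_{n,j})_j$ satisfying \hyp{Ab}, \hyp{An}, \hyp{P1}, \hyp{Ar} and \hyp{Ao}, with constants independent of $n$ and $j$, such that the following holds. For every sequence of data-dependent selection rules $\mh$, there is a sequence $j_n$ such that \eqref{eq.fail} holds with probability tending to one when the data are drawn from $P_{n,j_n}$.
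\item[(c)] There are collections $\M_n$ satisfying all the assumptions of Corollary~\ref{cor.poly}, except that \hyp{Al} is replaced by $Q_m\le5n/\ln n$, such that $\ell(s,\sh_{\mh})\to\infty$ and $\inf_m\ell(s,\sh_m)\to0$ in probability.
\end{enumerate}
\end{theorem}

Part (a) disproves the extension of Theorem 3 of Arlot and Massart (2009) to linear models. The example contains models whose bias is carried by a high peak on a set of probability about $\ln(n)/(2n)$. Some of these sets receive no observation, and the corresponding models look unbiased. Part (b) shows that a better penalty cannot cure this phenomenon in general. Parts (a) and (c) together show that \hyp{As} and \hyp{Al} are sharp. Rare events are also behind the poor performance of least squares on a single model found by Lecu\'e and Mendelson (2016). In (a), by contrast, the loss of each added model is of the order of its first-order risk, and the failure comes from the selection step.

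\subsection{Truncated estimators}

When the data are bounded, the peaks can be removed after the selection. Let $\widetilde s_m=\max\{-A,\min\{A,\sh_m\}\}$. The definition of $\mh$ is unchanged, and we set $\widetilde s_{\mh}=0$ if no model is admissible.

\begin{theorem}\label{th.trunc}
Assume \hyp{Ab}, \hyp{P1}, \hyp{Ar} and \hyp{Ao}. Let $\delta\in[0,1)$, and suppose that \eqref{eq.pen} holds with probability $1-O(n^{-2})$. For all $n$ larger than a number depending only on the constants in these assumptions and on $\smin$,
\[
\E\big[\ell(s,\widetilde s_{\mh})\big]\le\Big(\frac{1+\delta}{1-\delta}+n^{-\beta/6}\Big)\Rs .
\]
Moreover, $\inf_m\ell(s,\sh_m)\ge(1-n^{-\beta/6})\Rs$ with probability $1-O(n^{-2})$.
\end{theorem}

Together, the two statements bound the risk of $\widetilde s_{\mh}$ by $(\frac{1+\delta}{1-\delta}+o(1))\,\E[\inf_m\ell(s,\sh_m)]$. Truncation has no effect on a regressogram. Theorem~\ref{th.trunc} is therefore the oracle inequality in expectation of Arlot and Massart, with arbitrary vector spaces in place of piecewise constant functions. By Theorem~\ref{th.cex}(a), it is false without truncation.

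\subsection{Main theoretical and practical consequences}

\subsubsection{Efficiency of the algorithm}

Combining Theorems~\ref{th.min} and~\ref{th.opt} validates Algorithm~\ref{algo} as a whole.

\begin{corollary}\label{cor.algo}
Let $\M^\circ=\{m:\smin^2D_m\le20\,n\Rs\}$. Suppose that, as $n\to\infty$:
\begin{enumerate}
\item[(i)] $\sum_{m\in\M_n}(D_m+n\Rs)^{-p/2}\to0$;
\item[(ii)] $\max_{\M^\circ}\rho_m\to0$, and $\sum_{\M^\circ}[\pi_m+\exp(-\eta nR_m/\omega_m)]\to0$ for every $\eta>0$;
\item[(iii)] $n\Rs=o(d)$, and some model $m_1$, admissible with probability tending to one, satisfies $\smin^2D_{m_1}\ge2\smax^2d$ and $nB_{m_1}=o(D_{m_1})$;
\item[(iv)] up to a positive factor, $(1-o_P(1))\pen_-\le g\le(1+o_P(1))\pen_+$, uniformly over admissible models.
\end{enumerate}
Then the output $\mh$ of Algorithm~\ref{algo} satisfies $\ell(s,\sh_{\mh})/\inf_m\ell(s,\sh_m)\to1$ in probability.
\end{corollary}

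\subsubsection{Two examples}\label{sec.ex}

In both examples $P$ is fixed, $p>2$, the models are nested, and $s$ belongs to no $S_m$. We take for $m_1$ the largest model and $d=\smin^2D_{m_1}/(2\smax^2)$. Conditions (i)--(iii) are checked in Section~\ref{sec.pralgo}. For homoscedastic noise, Algorithm~\ref{algo} with $g(m)=D_m$ and $d=D_{m_1}/2$ is thus efficient, without any knowledge of $\sigma$ or of the law of $X$.

\paragraph{Trigonometric polynomials.} Let $X$ take its values in the circle, with a density bounded above and away from zero. Let $S_m$ be the space of trigonometric polynomials of degree at most $m$, for $2m+1\le n$. It suffices that $s$ be bounded and that $\Rs=o(1/\ln n)$. This covers all H\"older functions and all functions of bounded variation.

\paragraph{Sub-Gaussian covariates.} Let $X=(\xi_j)_{j\ge1}$, with the $\xi_j$ linearly independent in $L^2$. Suppose that every nonzero $t$ in their closed span satisfies $P\exp(t^2/(C\|t\|^2))\le2$, and that $s$ lies in this closed span. Let $S_m$ be spanned by $\xi_1,\dots,\xi_m$, for $m\le cn$ with $c$ small enough in terms of $C$. No further condition is needed. The bias may tend to zero arbitrarily slowly, so that the oracle dimension may be arbitrarily close to $n$ in order.

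\section{Conclusion}

For linear models, the two halves of the slope heuristics have different ranges of validity. The minimal penalty is universal. The factor two requires that the leverage be moderate and that the sample see the bias. When the second requirement fails, the selected least-squares estimator can lose a factor $\ln n$, and truncation restores optimality in expectation.

Some limits should be stated. Conditions \hyp{Al} and \hyp{As} are sharp over the class of polynomial collections, but need not be necessary for a given collection. We do not claim that the rate $\Delta$ is optimal. An oracle dimension proportional to $n$ is excluded, and the factor two is not expected there: for a well-specified Gaussian design, $\E[p_1]/\E[p_2]=n/(n-D_m-1)$ (see Mourtada, 2022). Finally, we have not addressed nonlinear models, nor the conjecture of Arlot and Massart on collections of exponential size.

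\appendix

\section{Proofs}\label{sec.proofs}

The main results are proved in Sections~\ref{sec.prmin}--\ref{sec.pralgo}. They rely on three statements about a single model, collected in Section~\ref{sec.conc} and proved afterwards.

\subsection{Conventions and notations}\label{sec.conv}

The value of $L$ may change from one occurrence to the next. We put $a=1/4$ and drop the index $m$ when the model is fixed. A function on which a matrix acts is identified with the vector of its values at $X_1,\dots,X_n$. The Euclidean, Hilbert--Schmidt and trace norms are $|\cdot|$, $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_1$. Let $\Sigma=\operatorname{diag}(\sigma^2(X_i))$, so that $T=\tr(H\Sigma)\le\smax^2D$, and $T\ge\smin^2D$ for an admissible model. Let
\[
\widehat B=\frac{|(I-H)b|^2}{n}=P_nb^2-\frac{|Hb|^2}{n}.
\]

Let $\Phi$ be the matrix with rows $\varphi(X_i)^\top$, and let $\lambda_1,\dots,\lambda_D$ be the eigenvalues of $G=\Phi^\top\Phi/n$. For $\lambda_j>0$, let $e_j\in\R^n$ be the corresponding left singular vector of $\Phi$. Then $H=\sum_je_je_j^\top$ and $np_2=|H(\eps+b)|^2$. For an admissible model, $\sh-s_m$ has coordinates $G^{-1}\Phi^\top(\eps+b)/n$, whence
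\begin{equation}\label{eq.svd}
np_1=(\eps+b)^\top M(\eps+b),\qquad M=\sum_j\lambda_j^{-1}e_je_j^\top .
\end{equation}

We use the following known inequalities.
\begin{itemize}
\item \emph{Whittle (1960).} Conditionally on the design, for a vector $v$ and a symmetric matrix $N$ that depend only on the design, $\langle\eps,v\rangle$ has $L^{2p}$-norm at most $L|v|$, and $\eps^\top N\eps-\tr(N\Sigma)$ has $L^p$-norm at most $L\|N\|_{\rm HS}$. Hence, for $d\ge1$ and $\|N\|_{\rm HS}^2\le Ld$, with probability at least $1-L(\eta^2d)^{-p/2}$,
\begin{equation}\label{eq.whittle}
|\langle\eps,v\rangle|\le\eta\sqrt d\,|v|\qquad\text{and}\qquad|\eps^\top N\eps-\tr(N\Sigma)|\le\eta d .
\end{equation}
\item \emph{Bernstein} (Boucheron et al., 2013, Theorem 2.10). If $P|f|^k\le k!\,vc^{k-2}/2$ for all integers $k\ge2$, then $|(P_n-P)f|\le\sqrt{2vx/n}+cx/n$ with probability at least $1-2e^{-x}$.
\item \emph{Bousquet (2002).} Let $\Xi=\sup_f(P_n-P)f$ over a separable class with $\operatorname{var}(f)\le v$ and $|f-Pf|\le c$. With probability at least $1-e^{-x}$, we have $\Xi\le2\E\Xi+\sqrt{2vx/n}+4cx/(3n)$.
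\item \emph{Matrix Chernoff} (Tropp, 2012). Let $A_i$ be independent $D\times D$ matrices with $0\preceq A_i\preceq cI$ and $\sum_i\E A_i=\mu I$. Then $\Prob(\lambda_{\min}(\sum_iA_i)\le\mu/2)\le De^{-\mu/(8c)}$.
\end{itemize}
Note also that $\Prob(\lambda_{\min}(G_m)<a)\le\pi_m$.

\subsection{Proof of Theorem~\ref{th.min}}\label{sec.prmin}

Apply Proposition~\ref{pr.noise} to every model, with $d_m=D_m+d$. By part (a) and Lemma~\ref{le.exp},
\begin{equation}\label{eq.penT}
T_m-\eta d_m\le n\pen_-(m)\le n\pen_+(m)\le T_m+nB_m+\eta d_m ,
\end{equation}
and
\begin{equation}\label{eq.critT}
-2\eta d_m\le n\crit'(m)-n\pen(m)+T_m\le2nP_nb_m^2+2\eta d_m .
\end{equation}
Write $D_1=D_{m_1}$, and recall that $2d\le D_1$.

\paragraph{Part (i).} These bounds give
\[
-(\tau^2+2)D_{\mh}-\eta D_1\le n\crit'(\mh)\le n\crit'(m_1)\le-(1-K)\smin^2D_1+8\eta D_1 .
\]
If $1-K\ge18\eta/\smin^2$, then $D_{\mh}\ge(1-K)\smin^2D_1/(2\tau^2+4)$. Next, Proposition~\ref{pr.noise}(b) gives
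\[
n\ell(s,\sh_{\mh})\ge\smin^2D_{\mh}/9-L\eta(D_{\mh}+D_1).
\]
By the bound on $D_{\mh}$, the right-hand side is at least $\smin^2D_{\mh}/10$ when $(1-K)/\eta$ exceeds a large enough constant.

\paragraph{Part (ii).} For the penalty $Kg$ and every admissible $m$, \eqref{eq.penT} and \eqref{eq.critT} give
\[
-L(1+K)\eta d_m\le n\crit'(m)-(K-1)T_m\le L(1+K)\big(\eta d_m+n(P+P_n)b_m^2\big).
\]
Suppose that $K<1$ and $D_{\mh(K)}\le d$. Comparing with $m_1$ yields $(1-K)(T_{m_1}-T_{\mh(K)})\le L\eta D_1$. Since $T_{m_1}-T_{\mh(K)}\ge\smin^2D_1-\smax^2d\ge\smin^2D_1/2$, we get $1-K\le L\eta$.

Suppose now that $K>1$ and $D_{\mh(K)}>d$. Comparing with $m_0$, for which $T_{m_0}\le\tau^2\eta d$, yields $(K-1)\smin^2D_{\mh(K)}\le LK\eta D_{\mh(K)}$. Hence $(K-1)/K\le L\eta$, and $K\le1+2L\eta$ if $L\eta\le1/2$. Enlarging $L$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{th.opt} and Corollary~\ref{cor.poly}}\label{sec.propt}

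\paragraph{Models with a stable Gram matrix.} Apply Proposition~\ref{pr.noise} with $d=nR/\smin^2\ge D$, and suppose that $\lambda_{\min}(G)\ge a$. Set
\[
\nu=\eta+\sqrt\rho+\pi+\frac{|Hb|^2}{nR},\qquad\Rh=P_nb^2+V .
\]
By parts (a) and (c) of that proposition and Lemma~\ref{le.exp}, each of $T/n$, $\E[p_2]$ and $p_1$ is within $L\nu R$ of $V$. So \eqref{eq.pen} implies $|\pen(m)-2V|\le\delta V+L\nu R$. Using part (a) again,
\begin{equation}\label{eq.stable}
|p_1-V|\le L\nu R,\qquad|\crit'(m)-\Rh|\le\delta\Rh+L\nu(R+\Rh).
\end{equation}

\paragraph{Arbitrary models.} Apply Proposition~\ref{pr.noise} with $d=D$. If the model is admissible, \eqref{eq.penT} and \eqref{eq.critT} give $n\crit'(m)\ge(1-\delta)T-4\eta D$. With part (b), we obtain for $\eta\le1/L$
\begin{equation}\label{eq.large}
\crit'(m)\ge\frac{(1-\delta)\smin^2D}{2n},\qquad\ell(s,\sh_m)\ge\frac{\smin^2D}{10n}.
\end{equation}

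\paragraph{Conclusion.} For $m\in\M^\circ$, use \eqref{eq.stable}, Proposition~\ref{pr.bias} and the event $\{\lambda_{\min}(G_m)\ge a\}$. For $m\notin\M^\circ$, use \eqref{eq.large}. The intersection of these events has the stated probability. On it, $\nu_m\le L\Delta$ and $|\Rh_m-R_m|\le\eta R_m$ for $m\in\M^\circ$, so that
\begin{equation}\label{eq.final}
|\ell(s,\sh_m)-R_m|\le L\Delta R_m,\qquad|\crit'(m)-R_m|\le(\delta+L\Delta)R_m .
\end{equation}
Admissible models outside $\M^\circ$ satisfy $\crit'(m)>5\Rs$ and $\ell(s,\sh_m)>\Rs$.

Now $\ms\in\M^\circ$, because $\smin^2D_{\ms}\le n\Rs$. For $\Delta$ small, $\crit'(\ms)\le3\Rs$. Therefore $\mh\in\M^\circ$, and
\[
(1-\delta-L\Delta)R_{\mh}\le(1+\delta+L\Delta)\Rs,\qquad\Big|\inf_m\ell(s,\sh_m)-\Rs\Big|\le L\Delta\Rs .
\]
The theorem follows from \eqref{eq.final} and $\smin^2D_{\mh}\le nR_{\mh}$.

For the corollary, take the smallest possible $\M^\circ$, $p\ge\max\{2,4(\alpha+2)/\beta\}$ and $\eta=\max\{n^{-\beta/4},\sqrt{L(\alpha+2)u_n}\}$. By \eqref{eq.supbounds} and $D_m\le Q_m$, every term in the probability bound is $O(n^{-\alpha-2})$. \qed

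\subsection{Proof of Theorem~\ref{th.cex}}

Let $X=(U,W)$ be uniform on $[0,1]\times\{-1,1\}$, and let $Y=U+\eps$, where $\eps$ is an independent uniform sign. Thus $s(X)=U$ and $\sigma\equiv1$. Set $k=\lfloor n^{1/3}/40\rfloor$. All statements below are for large $n$.

\paragraph{The regressograms.} Let $\mathcal H_n$ consist of the regular regressograms in $U$ with $D=1,\dots,n$ bins. They satisfy $Q=D$, $\|b\|_\infty\le1$ and $R=1/(12D^2)+D/n$. The smallest of these risks lies in $[0.8\,n^{-2/3},n^{-2/3}]$. Apply Section~\ref{sec.propt} to $\mathcal H_n$ with $\delta=1/2$. By \eqref{eq.large} and \eqref{eq.final}, with probability tending to one,
\begin{equation}\label{eq.hist}
\crit'(m)\ge\tfrac13n^{-2/3}\ \text{ for all admissible }m\in\mathcal H_n,\qquad\inf_{m\in\mathcal H_n}\ell(s,\sh_m)\le2n^{-2/3}.
\end{equation}

\paragraph{Empty cells.} Consider $N$ disjoint sets, each of probability $\mu$. The number of those that contain no observation has mean $N(1-\mu)^n$. Its variance is at most its mean, because $(1-2\mu)^n\le(1-\mu)^{2n}$. So this number tends to infinity in probability whenever its mean does.

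\paragraph{Part (a).} Split $[0,1]$ into $N=\lceil2n/\ln n\rceil$ intervals $E_j$ of length $\mu=1/N$, and also into $k-1$ equal intervals $I_l$. Define
\[
f_j=\sqrt k\,\1_{E_j}(U),\qquad t_j=s+f_j,\qquad S_j=\operatorname{span}\{t_j,\ W\1_{I_1}(U),\dots,W\1_{I_{k-1}}(U)\}.
\]
Let $\M_n$ consist of $\mathcal H_n$ and $S_1,\dots,S_N$. The $k$ generators of $S_j$ are orthogonal. Since $\|t_j\|^2\ge1/3$ and $|t_j|\le2\sqrt k$, we have $Q_j\le13k$. Only $t_j$ is correlated with $s$, so, uniformly in $j$,
\begin{equation}\label{eq.biasj}
B_j=\frac{\|s\|^2\|f_j\|^2-(P(sf_j))^2}{\|t_j\|^2}=(1+o(1))\,k\mu=(1+o(1))\frac{k\ln n}{2n}.
\end{equation}
Here we used $\|f_j\|^2=k\mu\to0$ and $0\le P(sf_j)\le\sqrt k\mu$. In particular $k^{-2}\le B_j\le k^{-1}$, so \hyp{Ap} holds. The projection of $s$ is $t_j$ times a number in $[0,1]$, so $\|b_j\|_\infty^2\le4k=O(nR_j/\ln n)$. The other assumptions are immediate.

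By \eqref{eq.supbounds}, all the $S_j$ are admissible with probability tending to one. By Lemma~\ref{le.exp},
\[
\pen_+(j)\le k/n+L(\rho_j+\pi_j)R_j=(1+o(1))\,k/n .
\]
Since $N(1-\mu)^n=n^{1/2+o(1)}$, with probability tending to one some $E_j$ contains no $U_i$. For this $j$, the functions $t_j$ and $s$ agree on the sample. Hence $P_n\gamma(\sh_j)\le P_n\gamma(s)$, and $\crit'(j)\le\pen(j)\le4k/n\le n^{-2/3}/10$.

By \eqref{eq.hist}, $\mh$ is then one of $S_1,\dots,S_N$. Its loss is at least its bias \eqref{eq.biasj}, of order $n^{-2/3}\ln n$. Both $\Rs$ and the oracle loss are at most $2n^{-2/3}$, which proves \eqref{eq.fail}.

\paragraph{Part (b).} Keep only $S_1,\dots,S_N$, and let $P_{n,j}$ be $P$ conditioned on $U\notin E_j$. Under $P_{n,j}$, the generators of each model remain orthogonal, $\|t_i\|^2\ge1/4$, and each $I_l$ has probability at least $1/(2k)$. So $Q_i\le18k$ for all $i$. Formula \eqref{eq.biasj} still holds for $i\ne j$, while $B_j=0$. Hence $\Rs=k/n$, and by \eqref{eq.stable} the loss of $\sh_j$ is at most $2k/n$ with probability tending to one, uniformly in $j$.

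It remains to see that no rule finds $j$. The density of $P_{n,j}^{\otimes n}$ with respect to $P^{\otimes n}$ is at most $(1-\mu)^{-n}$. Therefore
\[
\frac1N\sum_{j=1}^NP_{n,j}^{\otimes n}(\mh=j)\le\frac{(1-\mu)^{-n}}{N}=n^{-1/2+o(1)}.
\]
Choose for $j_n$ the index of the smallest term.

\paragraph{Part (c).} Let $E_1,\dots,E_{k-1}$ now be disjoint intervals of $[0,1/2]$, of length $\mu=\ln(n)/(4n)$. Split $(1/2,1]$ into $k-1$ equal intervals $F_j$. Add to $\mathcal H_n$ the model $S_\dagger$ spanned by $s$ and the functions
\[
t_j=W\big(\1_{E_j}+n^{-1}\1_{F_j}\big)(U),\qquad1\le j\le k-1 .
\]
These generators are orthogonal, so $Q_\dagger\le3+1/\mu\le5n/\ln n$. Moreover $b_\dagger=0$ and $\Rs=k/n$, so the stated assumptions hold.

With probability tending to one, each $F_j$ contains two distinct $U_i$. If $c_0s+\sum_jc_jt_j$ vanishes on the sample, then $|c_0|U_i=|c_j|/n$ at both points, which forces $c_0=c_j=0$. So $S_\dagger$ is admissible. Since it contains $s$, we have $\crit'(\dagger)\le\pen(\dagger)\le3k/n$. By \eqref{eq.hist}, it is selected.

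The number $r$ of empty $E_j$ has mean $n^{1/12+o(1)}$, so $r\to\infty$ in probability. For a combination $t=\sum_jc_jt_j$ over these indices,
\[
P_nt^2\le n^{-2}\sum_jc_j^2\le\frac{\|t\|^2}{n^2\mu}\le\frac{\|t\|^2}{n}.
\]
Thus $G_\dagger$ has $r'\ge r$ eigenvalues at most $1/n$. Let $H'$ project onto the corresponding vectors $e_j$. By \eqref{eq.svd}, $p_1\ge|H'\eps|^2$. Given the design, $|H'\eps|^2$ has mean $r'$ and variance at most $2r'$. So $p_1\to\infty$ in probability. \qed

\subsection{Proof of Theorem~\ref{th.trunc}}

Here $L$ may depend on all the constants of the statement, and $n$ is large. Note that $\beta\le1/2$, and that \hyp{Am} holds for every $p$ with $\tau=2A$. Set
\[
\eta=n^{-\beta/5},\qquad x=(\alpha+2)\ln n,\qquad\M^\circ=\{m:D_m\le n^{1-\beta/2}\}\ni\ms .
\]
We use \eqref{eq.stable} on $\M^\circ$ and \eqref{eq.large} outside. In both cases $\eta^2d\ge n^{\beta/2}$. For $p$ large enough, each event below therefore fails with probability at most $Ln^{-\alpha-2}$. We work on their intersection over all models, and on the event where \eqref{eq.pen} holds.

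\paragraph{The criterion.} Fix $m\in\M^\circ$. We have $Q/n\le\kappa n^{-\beta/2}$. By \eqref{eq.supbounds}, $\sqrt\rho+\pi\le\eta$, and we may assume that $\lambda_{\min}(G)\ge a$. By \eqref{eq.trivial}, $\|b\|_\infty^2\le LD\le LnR$.

The vector $Z=P_n(b\varphi)$ is centered and $\E|Z|^2\le QB/n$. Bousquet's inequality, applied to the functions $b\langle v,\varphi\rangle$ with $|v|=1$, gives
\[
|Z|\le L\Big(\sqrt{\frac{QBx}{n}}+\frac{\|b\|_\infty\sqrt Q\,x}{n}\Big)\le Lx\sqrt{\frac{QR}{n}}\le\eta\sqrt R .
\]
Since $|Hb|^2=nZ^\top G^{-1}Z$, we get $\nu\le L\eta$. Bernstein's inequality gives $|P_nb^2-B|\le B/2+LDx/n$, whence
\[
R\le Lx\Rh\qquad\text{and}\qquad\Rh\le LxR .
\]
So \eqref{eq.stable} becomes $|\crit'(m)-\Rh_m|\le(\delta+L\eta x)\Rh_m$. In particular $\crit'(\ms)\le Lxn^{-\beta}$, whereas \eqref{eq.large} gives $\crit'(m)\ge n^{-\beta/2}/L$ outside $\M^\circ$. Therefore $\mh\in\M^\circ$ and
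\begin{equation}\label{eq.Rh}
\Rh_{\mh}\le\Big(\frac{1+\delta}{1-\delta}+L\eta x\Big)\Rh_{\ms}.
\end{equation}

\paragraph{The loss after truncation.} Fix $m\in\M^\circ$ again. Let $\theta=n^{\beta/4}$, $b'=b\1_{|b|\le\theta}$ and $f=\sh_m-s_m$. On $\{|b|\le\theta\}$ we have $|\widetilde s_m-s|\le|f-b'|$, and elsewhere $|\widetilde s_m-s|\le2A$. Hence
\[
\ell(s,\widetilde s_m)\le p_1+Pb'^2-2P(fb')+4A^2B/\theta^2 .
\]
The first term is at most $V+L\eta R$, and the last one at most $L\eta R$. As $\theta^2x/n\le\eta^2R$, Bernstein's inequality gives $Pb'^2\le P_nb^2+L\eta R$. For the cross term, let $v=P(b'\varphi)$, so that $|v|^2\le B$ and
\[
P(fb')=\langle v,G^{-1}Z\rangle+n^{-1}\langle\eps,\Phi G^{-1}v\rangle .
\]
We have $|\Phi G^{-1}v|^2\le nB/a$. The bound on $|Z|$ and \eqref{eq.whittle}, with $d=nR/\smin^2$, show that $|P(fb')|\le L\eta R$. Altogether,
\[
\ell(s,\widetilde s_m)\le\Rh_m+L\eta R_m\le(1+L\eta x)\Rh_m .
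\]

\paragraph{Conclusion.} Combine this with \eqref{eq.Rh}, and use $\E\Rh_{\ms}=\Rs$. The complementary event contributes at most $4A^2Ln^{-2}\le L\eta\Rs$. Since $\eta x=o(n^{-\beta/6})$, the first claim follows. The second follows from $|p_1-V|\le L\eta R$ on $\M^\circ$ and from \eqref{eq.large}. \qed

\subsection{Proof of Corollary~\ref{cor.algo} and of the examples}\label{sec.pralgo}

Normalize $g$ as in (iv), and fix $\eta>0$ small. Apply Theorem~\ref{th.min}(ii) with $m_0=\ms$. This model is admissible with probability tending to one, and $D_{\ms}+n(P+P_n)b_{\ms}^2=O_P(n\Rs)=o_P(d)$. Similarly, $n(P+P_n)b_{m_1}^2=o_P(D_{m_1})$. By (i) and (iii), the event of the theorem has probability tending to one. Thus $\widehat K\to1$ in probability.

For every fixed $\delta\in(0,1/2]$, the penalty $2\widehat Kg$ then satisfies \eqref{eq.pen} with probability tending to one. We have $D_m+n\Rs\le LnR_m$ for all $m$, and $D_m+n\Rs\le LD_m$ outside $\M^\circ$. So, by (i) and (ii), the event of Theorem~\ref{th.opt} has probability tending to one for every fixed $\eta$. Let $\eta$ and then $\delta$ tend to zero. \qed

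\medskip

In both examples, $B_m$ is positive and decreases to zero. Hence $n\Rs\to\infty$ and $\Rs\to0$. Condition (i) follows, since $p>2$ and the dimensions are distinct. The models of $\M^\circ$ have dimension $O(n\Rs)$, and $D_{m_1}$ is of order $n$. It remains to check (ii) and the admissibility of $m_1$. Below, $C$ depends on $P$ only.

\paragraph{Trigonometric polynomials.} Every model is a.s.\ admissible, because the $X_i$ are distinct and $D_m\le n$. The bounds on the density give $Q_m\le CD_m$. Let $t$ be the Fourier partial sum of $s$ of degree $m$. Then $\|s-t\|^2\le CB_m$, and the classical bound on Lebesgue constants gives $\|s-t\|_\infty\le C\ln(eD_m)$. Since $s_m-t$ is the projection of $s-t$ onto $S_m$,
\[
\|b_m\|_\infty\le C\ln(eD_m)+C\sqrt{D_mB_m},\qquad
\frac{\omega_m}{nR_m}\le C\Big(\frac{\ln^2(eD_m)}{D_m+n\Rs}+\frac{D_m}{n}\Big).
\]
On $\M^\circ$ we have $D_m/n=o(1/\ln n)$. Condition (ii) follows from \eqref{eq.supbounds} and dominated convergence.

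\paragraph{Sub-Gaussian covariates.} The $L^4$ and $L^2$ norms are equivalent on the closed span. So $P(b_m^2q_m)\le CB_mD_m$ and $Pq_m^2\le CD_m^2$, which gives $\rho_m\le CD_m/n$. For $\omega$ a large enough multiple of $B_m$,
\[
P\big[b_m^2e^{b_m^2/\omega}\big]\le B_m+\omega^{-1}P\big[b_m^4e^{b_m^2/\omega}\big]\le eB_m ,
\]
so $\omega_m\le CR_m$. Finally, an $N\times D$ matrix with independent isotropic sub-Gaussian rows has smallest singular value at least $\sqrt N-C\sqrt D-y$, with probability at least $1-2e^{-y^2/C}$ (Vershynin, 2012, Theorem 5.39). Hence $\pi_m\le2e^{-n/C}$ for all $m\le cn$. \qed

\subsection{Concentration inequalities used in the main proofs}\label{sec.conc}

The three statements below hold for an arbitrary linear model.

\begin{proposition}\label{pr.noise}
Let $\eta\in(0,1)$ and $d\ge D$. With probability at least $1-L(\eta^2d)^{-p/2}$:
\begin{enumerate}
\item[(a)] $|T-\E T|\le\eta d$, and $\big|nP_n(\gamma(\sh)-\gamma(s))-n\widehat B+T\big|\le\eta n\widehat B+2\eta d$;
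\item[(b)] if the model is admissible, $np_1\ge\smin^2D/9-L\eta d$;
\item[(c)] if $\lambda_{\min}(G)\ge a$, then $|np_1-T|\le L\big(\eta d+\E\|G-I\|_1+|Hb|^2\big)$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{le.exp}
We have $\E[p_2]=\E T/n+w$, where $0\le w\le B$ and $w\le L(\rho+\pi)R$. Moreover,
\[
\E\|G-I\|_1+|\E T-nV|\le L\sqrt\rho\,nR .
\]
\end{lemma}

\begin{proposition}\label{pr.bias}
Let $\eta\in(0,1)$. With probability at least $1-5\exp(-\eta^2nR/(L\omega))$, we have $|P_nb^2-B|\le\eta R$ and, if $\lambda_{\min}(G)\ge a$,
\[
|Hb|^2\le L(\eta+\rho)\,nR .
\]
\end{proposition}

\subsection{Additional results needed}

Rank-one perturbations are a standard way to concentrate spectral statistics, usually at the scale $\sqrt n$ (see, e.g., Guntuboyina and Leeb, 2009). Here the increments are bounded by leverage scores, whose sum is at most $D$, and this gives the scale $\sqrt D$.

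\begin{lemma}\label{le.design}
Let $\psi$ be $1$-Lipschitz on $[0,1]$, and $F_\psi=\sum_{j=1}^D\psi(\lambda_j/(1+\lambda_j))$. Then
\[
\|T-\E T\|_{L^p}+\|F_\psi-\E F_\psi\|_{L^p}\le L\sqrt D .
\]
\end{lemma}

\begin{proof}
We start with a moment inequality of Efron--Stein type, in the spirit of Boucheron et al.\ (2013, Chapter 15). Let $F$ be a bounded function of $X_1,\dots,X_n$. Let $F^{(i)}$ be bounded, not depend on $X_i$, and satisfy $\sum_i(F-F^{(i)})^2\le v$. We claim that $\|F-\E F\|_{L^p}\le L\sqrt v$.

Let $\E_i$ denote expectation given $X_1,\dots,X_i$. Since $\E_iF^{(i)}=\E_{i-1}F^{(i)}$, the martingale increments of $F$ are $\E_i(F-F^{(i)})-\E_{i-1}(F-F^{(i)})$. By Burkholder's (1973) inequality, $\|F-\E F\|_{L^p}$ is at most $L$ times the $L^p$-norm of their square function. Stein's (1970, Chapter IV) inequality states that, for any filtration $(\mathcal F_i)$ and any random variables $f_i$,
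\[
\Big\|\Big(\sum_i\E[f_i\mid\mathcal F_i]^2\Big)^{1/2}\Big\|_{L^p}\le L\Big\|\Big(\sum_if_i^2\Big)^{1/2}\Big\|_{L^p}.
\]
Applying it to each of the two parts of the increments proves the claim.

Now let the superscript $(i)$ mean that the $i$-th observation is deleted. We have $H_{jj}=\sup_{t\in S}t(X_j)^2/\sum_lt(X_l)^2$, with $0/0=0$. Hence $H^{(i)}_{jj}\ge H_{jj}$ for $j\ne i$. Deleting an observation does not increase the rank, so
\[
0\le\sum_{j\ne i}\big(H^{(i)}_{jj}-H_{jj}\big)\le H_{ii}.
\]
It follows that $|T-T^{(i)}|\le\tau^2H_{ii}$. Since $\sum_iH_{ii}^2\le D$, the claim applies to $T$ with $v=\tau^4D$.

Next, let $z_i=\varphi(X_i)/\sqrt n$, $G^{(i)}=G-z_iz_i^\top$ and $N_i=(I+G^{(i)})^{-1}\preceq I$. Each ordered eigenvalue of $G$ is at least the corresponding one of $G^{(i)}$. Using this and the Sherman--Morrison formula,
\[
|F_\psi-F_\psi^{(i)}|\le\tr N_i-\tr(I+G)^{-1}=\frac{z_i^\top N_i^2z_i}{1+z_i^\top N_iz_i}\le\frac{z_i^\top N_iz_i}{1+z_i^\top N_iz_i}=z_i^\top(I+G)^{-1}z_i .
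\]
The last quantities lie in $[0,1]$, and their sum is $\tr(G(I+G)^{-1})\le D$. So the claim applies to $F_\psi$ with $v=D$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr.noise}}

Let
\[
F=\sum_j\frac{\lambda_j}{1+\lambda_j},\qquad F'=\sum_j\frac{|\lambda_j-1|}{\lambda_j+1}.
\]
Lemma~\ref{le.design} applies to $F$ and to $F'/2$, with $\psi(y)=y$ and $\psi(y)=|y-1/2|$. Since $\lambda/(1+\lambda)\le1/2+(\lambda-1)/4$ and $\E\tr G=D$, we have $\E F\le D/2$. By Markov's inequality, with the required probability,
\[
|T-\E T|\le\eta d,\qquad F\le D/2+\eta d,\qquad F'\le\E\|G-I\|_1+\eta d .
\]
We intersect this event with three instances of \eqref{eq.whittle}.

\paragraph{Part (a).} Expanding the squares gives
\[
nP_n(\gamma(\sh)-\gamma(s))=n\widehat B+2\langle\eps,(I-H)b\rangle-\eps^\top H\eps .
\]
Apply \eqref{eq.whittle} with $v=(I-H)b$ and $N=H$, and use $2\sqrt d\,|v|\le d+n\widehat B$.

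\paragraph{Part (b).} At most $4F/3$ eigenvalues exceed $3$. So the projector $H'$ onto the $e_j$ with $\lambda_j\le3$ has rank at least $D/3-4\eta d/3$. By \eqref{eq.svd}, and \eqref{eq.whittle} with $v=H'b$ and $N=H'$,
\[
3np_1\ge|H'(\eps+b)|^2\ge\tr(H'\Sigma)-\eta d-2\eta\sqrt d\,|v|+|v|^2\ge\smin^2D/3-L\eta d .
\]

\paragraph{Part (c).} If $\lambda_{\min}(G)\ge a$, then $0\preceq M\preceq H/a$. Apply \eqref{eq.whittle} with $v=Mb$ and $N=M$. As $|Mb|\le|Hb|/a$ and $b^\top Mb\le|Hb|^2/a$, we get
\[
|np_1-\tr(M\Sigma)|\le2\eta d+L|Hb|^2 .
\]
Finally,
\[
|\tr(M\Sigma)-T|\le\tau^2\sum_j|\lambda_j^{-1}-1|\le\tau^2(1+1/a)F' . \qquad\qed
\]

\subsection{Proof of Lemma~\ref{le.exp}}

From $np_2=|H(\eps+b)|^2$ we get the first identity, with $w=\E|Hb|^2/n\le B$.

Let $b'=b\1_{q\le n}$, $b''=b-b'$ and $Z'=P_n(b'\varphi)$. Since $P(b\varphi)=0$, Bessel's inequality gives $|\E Z'|^2\le Pb''^2$. Hence
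\[
\E|Z'|^2\le P(b'^2q)/n+Pb''^2\le\rho R .
\]
On $\{\lambda_{\min}(G)\ge a\}$ we have $|Hb|^2/n\le2|Z'|^2/a+2P_nb''^2$, so this event contributes at most $L\rho R$ to $w$. By exchangeability, its complement contributes at most $\E[b(X_n)^2\1_{\lambda_{\min}(G)<a}]$. This is at most $\pi B$, because $G\succeq G^{(n)}$ and $G^{(n)}$ is independent of $X_n$.

Let $y=P[q\min\{1,q/n\}]$. Then $y\le D\le nR/\smin^2$ and $y\le\rho nR/\smin^2$. Split $G-I$ according to whether $q\le n$ or not. Bound the first part by $\sqrt D$ times its Hilbert--Schmidt norm, and the second by the triangle inequality:
\[
\E\|G-I\|_1\le\sqrt{D\,P(q^2\1_{q\le n})/n}+2P(q\1_{q>n})\le3\sqrt{Dy}\le L\sqrt\rho\,nR .
\]
Finally, $T=\sum_je_j^\top\Sigma e_j$ and $P_n(\sigma^2q)=\sum_j\lambda_je_j^\top\Sigma e_j$, both sums being over $\lambda_j>0$. So $|T-P_n(\sigma^2q)|\le\tau^2\|G-I\|_1$, and it remains to take expectations. \qed

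\subsection{Proof of Proposition~\ref{pr.bias}}

We may assume that $0<\omega<\infty$. By monotone convergence, $P[b^2e^{b^2/\omega}]\le eR$. Let $\theta^2=\omega/\eta$, and split $b=b'+b''$ with $b'=b\1_{\{q\le n,\ |b|\le\theta\}}$. Since $e^{1-1/\eta}\le\eta$,
\[
Pb''^2\le(\rho+\eta)R=:r_0^2,\qquad P(b'^2q)/n\le r_0^2 .
\]
We also have $Pb^{2k}\le(k-1)!\,\omega^{k-1}eR$ for all $k\ge1$. So Bernstein's inequality applies to $b^2$ and $b''^2$, with $v=e\omega R$ and $c=\omega$. With probability at least $1-4\exp(-\eta^2nR/(L\omega))$, it gives
\[
|P_nb^2-B|\le\eta R,\qquad P_nb''^2\le2r_0^2 .
\]
As $|Hb|^2\le2|Hb'|^2+2nP_nb''^2$, it remains to bound
\[
\frac{|Hb'|^2}{n}=\max_{t\in S}J(t),\qquad J(t)=P_n(2b't-t^2).
\]

\paragraph{Reduction to a bounded process.} Let $h=2\theta/a$, and let $\bar t$ be $t$ truncated to $[-h,h]$. The concave function $y\mapsto2b'y-y^2/2$ is maximal at $2b'\in[-h,h]$. Hence $2b't-t^2/2\le2b'\bar t$ pointwise. Moreover $|t-\bar t|\le t^2/(4h)$, and $P(b't)=-P(b''t)$ for $t\in S$. Therefore
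\[
2P(b'\bar t)\le2r_0\|t\|+\frac a4\|t\|^2 .
\]
If $\lambda_{\min}(G)\ge a$, then $P_nt^2\ge a\|t\|^2$, and so
\begin{equation}\label{eq.J}
J(t)\le2(P_n-P)(b'\bar t)+2r_0\|t\|-\frac a4\|t\|^2 .
\end{equation}

\paragraph{Control on a ball.} Let $r=64r_0/a$ and $\Xi=\sup_{t\in S,\,\|t\|\le r}(P_n-P)(b'\bar t)$. Let $\zeta_i$ be independent uniform signs. At each point, $b'\bar t$ is obtained from $b't$ by truncation at level $h|b'|$, a $1$-Lipschitz map that fixes $0$. Symmetrization and contraction (Boucheron et al., 2013, Lemma 11.4 and Theorem 11.6) thus give
\[
\E\Xi\le2\,\E\sup_{\|t\|\le r}\frac1n\sum_i\zeta_ib'(X_i)t(X_i)\le2r\sqrt{P(b'^2q)/n}\le2rr_0 .
\]
Apply Bousquet's inequality with $v=\theta^2r^2$, $c=2\theta h$ and $x=\eta nR/\theta^2=\eta^2nR/\omega$. As $\theta^2x/n\le r_0^2$, with probability at least $1-e^{-x}$,
\[
\Xi\le6rr_0+6r_0^2/a .
\]
By \eqref{eq.J}, for $\|t\|\le r$,
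\[
J(t)\le\frac{908\,r_0^2}{a}-\frac a4\|t\|^2 .
\]
On the sphere $\|t\|=r$, the right-hand side equals $(908-1024)r_0^2/a<0$. Since $J$ is concave and $J(0)=0$, it is negative outside the ball as well. Hence $\max J\le908\,r_0^2/a$, which completes the proof. \qed

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item H.~Akaike. Information theory and an extension of the maximum likelihood principle. In \emph{Second International Symposium on Information Theory}, 267--281, 1973.
\item D.~W.~K. Andrews. Asymptotic optimality of generalized $C_L$, cross-validation, and generalized cross-validation in regression with heteroskedastic errors. \emph{J. Econometrics}, 47:359--377, 1991.
\item S.~Arlot. Minimal penalties and the slope heuristics: a survey. \emph{J. SFdS}, 160(3):1--106, 2019.
\item S.~Arlot and F.~Bach. Data-driven calibration of linear estimators with minimal penalties. In \emph{Advances in Neural Information Processing Systems 22}, 2009.
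\item S.~Arlot and P.~Massart. Data-driven calibration of penalties for least-squares regression. \emph{J. Mach. Learn. Res.}, 10:245--279, 2009. arXiv:0802.0837.
\item Y.~Baraud. Model selection for regression on a random design. \emph{ESAIM Probab. Stat.}, 6:127--146, 2002.
\item L.~Birg\'e and P.~Massart. Minimal penalties for Gaussian model selection. \emph{Probab. Theory Related Fields}, 138:33--73, 2007.
\item S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\item O.~Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math. Acad. Sci. Paris}, 334:495--500, 2002.
\item D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1:19--42, 1973.
\item A.~Cohen, M.~A. Davenport and D.~Leviatan. On the stability and accuracy of least squares approximations. \emph{Found. Comput. Math.}, 13:819--834, 2013.
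\item A.~Guntuboyina and H.~Leeb. Concentration of the spectral measure of large Wishart matrices with dependent entries. \emph{Electron. Commun. Probab.}, 14:334--342, 2009.
\item L.~Gy\"orfi, M.~Kohler, A.~Krzy\.zak and H.~Walk. \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer, 2002.
\item B.~E. Hansen. Nonparametric sieve regression: least squares, averaging least squares, and cross-validation. In \emph{The Oxford Handbook of Applied Nonparametric and Semiparametric Econometrics and Statistics}, 2014.
\item D.~Hsu, S.~M. Kakade and T.~Zhang. Random design analysis of ridge regression. \emph{Found. Comput. Math.}, 14:569--600, 2014.
\item G.~Lecu\'e and S.~Mendelson. Performance of empirical risk minimization in linear aggregation. \emph{Bernoulli}, 22:1520--1534, 2016.
\item M.~Lerasle. Optimal model selection in density estimation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48:884--908, 2012.
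\item K.-C. Li. Asymptotic optimality for $C_p$, $C_L$, cross-validation and generalized cross-validation: discrete index set. \emph{Ann. Statist.}, 15:958--975, 1987.
\item C.~L. Mallows. Some comments on $C_p$. \emph{Technometrics}, 15:661--675, 1973.
\item J.~Mourtada. Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. \emph{Ann. Statist.}, 50:2157--2178, 2022.
\item F.~Navarro and A.~Saumard. Slope heuristics and V-fold model selection in heteroscedastic regression using strongly localized bases. \emph{ESAIM Probab. Stat.}, 21:412--451, 2017.
\item A.~Saumard. Optimal upper and lower bounds for the true and empirical excess risks in heteroscedastic least-squares regression. \emph{Electron. J. Stat.}, 6:579--655, 2012.
\item A.~Saumard. Optimal model selection in heteroscedastic regression using piecewise polynomial functions. \emph{Electron. J. Stat.}, 7:1184--1223, 2013.
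\item A.~Saumard. On optimality of empirical risk minimization in linear aggregation. \emph{Bernoulli}, 24:2176--2203, 2018.
\item R.~Shibata. An optimal selection of regression variables. \emph{Biometrika}, 68:45--54, 1981.
\item E.~M. Stein. \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press, 1970.
\item J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12:389--434, 2012.
\item R.~Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, 210--268. Cambridge University Press, 2012.
\item P.~Whittle. Bounds for the moments of linear and quadratic forms in independent variables. \emph{Theory Probab. Appl.}, 5:302--305, 1960.
\end{list}

\end{document}
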